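\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbf{k}}
\newcommand{\shd}{\mathcal{D}}
\newcommand{\shm}{\mathcal{M}}
\newcommand{\sho}{\mathcal{O}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\DI}[1]{D^b(\mathrm{I}(\K_{#1}))}
\newcommand{\DIp}[1]{D^b(\mathrm{I}(\K_{#1};p))}
\newcommand{\indlim}{\mathop{\text{``}\varinjlim\text{''}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of the microlocal characterization\\ of regularity for ind-sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A. R. Martins proved in \cite{M} that the ind-sheaves which are regular along the involutive manifold attached to a closed embedding (resp.\ to a smooth morphism) are, microlocally, the direct images (resp.\ the inverse images). We give one short proof of both statements. It reduces them to the propagation theorem and the cut-off lemma for ordinary sheaves by two elementary observations on convex sets, and it needs no induction. It also shows that, for a closed embedding, the covector need not be conormal.
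\end{abstract}

\tableofcontents

\section{Introduction}

Let $\K$ be a field and let $\pi:T^*X\to X$ be the cotangent bundle of a real analytic manifold. M. Kashiwara and P. Schapira showed in \cite[\S 6.6]{KS90} that a sheaf whose microsupport lies, near a point $p$, in an involutive manifold of one of two standard types is isomorphic at $p$ to a direct or an inverse image. In \cite{KS03} they extended the microsupport to ind-sheaves and defined regularity along a subset $V$ of $T^*X$. Roughly speaking, an ind-sheaf is regular along $V$ at $p$ if it is a filtrant limit of sheaves whose microsupports lie in $V$ on one and the same neighborhood of $p$.

A. R. Martins \cite[Introduction and Propositions 3.6, 3.7]{M} then obtained the following characterization. If $j:M\to X$ is a closed embedding and $p\in T^*_MX$, the objects regular along $\pi^{-1}(M)$ at $p$ are those isomorphic at $p$ to some $Rj_*G$. If $g:X\to N$ is smooth and $p\in X\times_NT^*N$, the objects regular along $X\times_NT^*N$ at $p$ are those isomorphic at $p$ to some $g^{-1}G$.

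Her two proofs are adapted from those of \cite{KS90}. Each treats the zero section separately and runs an induction, on the codimension or on the dimension of the fibers. The inductions use functorial properties of the microsupport of ind-sheaves, established earlier in \cite{M}. The initial steps use, in the first case, the $\widehat{+}$-estimate for open embeddings and, in the second, the microsupport computation in the proof of \cite[Proposition 6.6.2]{KS90}. We know of no other proof. More recently, R. Sakamoto \cite{S} studied a stronger form of regularity, and Y. Ito and R. Sakamoto \cite{IS} studied regularity along isotropic sets at points of the zero section.

In this paper we prove both statements at once (Theorem \ref{T:main}). We consider a closed embedding $j:M\to X$ together with a smooth morphism $g:M\to N$, and characterize the objects $Rj_*g^{-1}G$ at any point of the associated involutive manifold. In particular the hypothesis $p\in T^*_MX$ disappears. In coordinates, $G$ is given by a formula: cut $F$ by a half-space, convolve with a convex cone, and restrict the result $\Psi F$ to $N$. When $F$ is a sheaf, the cohomology of $\Psi F$ on a difference of two convex sets equals the cohomology of $F$ on a ``lens''. For two suitable choices of the convex sets, the propagation theorem makes this cohomology vanish. Since the sets do not depend on $F$, the consequences pass to ind-sheaves.

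The functor $\Psi$ is not new: it occurs in \cite{KS90}, in the proof of \cite[Lemma 4.1]{KS03}, and in the smooth case in \cite{M}. The passage from sheaves to ind-sheaves through inductive systems is also taken from \cite{KS03} and \cite{M}. Testing the microsupport on lenses goes back to \cite[\S\S 5.1, 5.2]{KS90}, and we borrow the word from S. Guillermou and C. Viterbo \cite{GV}. Our contribution is Proposition \ref{P:key} and its use in both cases. It replaces the inductions and the microsupport computations mentioned above. The functorial properties proved in \cite{M} are neither used nor reproved here.

We end by recalling Martins' application to $\shd$-modules, and by noting that the formula for $G$ also applies to sheaves on the subanalytic site.

\section{Notations and review}

Our references are \cite{KS90} for sheaves and \cite{KS01,KS03} for ind-sheaves. Manifolds are real analytic, and a smooth morphism is a submersion.

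\medskip
\noindent\textbf{Geometry.} Let $E=\R^n$, so that $T^*E=E\times E^*$. Let $\gamma\subset E$ be a closed convex cone which is proper, that is, contains no line. The cone $\{0\}$ is allowed. We set $\gamma^\circ=\{\xi;\ \langle v,\xi\rangle\geq0\text{ for all }v\in\gamma\}$. A covector $\xi$ lies in $\Int\gamma^\circ$ if and only if there is $c>0$ with $\langle v,\xi\rangle\geq c|v|$ for all $v\in\gamma$.

An open set $\Omega$ is \emph{$\gamma$-open} if $\Omega+\gamma=\Omega$. A \emph{$\gamma$-lens} is a bounded set of the form $\Omega_1\setminus\Omega_0$, where $\Omega_0\subset\Omega_1$ are $\gamma$-open.

\medskip
\noindent\textbf{Sheaves.} Let $q_1,q_2:E\times E\to E$ be the projections. For $K\in D^b(\K_E)$ and $S=\gamma$ or $S=\gamma\setminus\{0\}$, set
$$\Phi_SK=Rq_{1!}\bigl((q_2^{-1}K)_{\{(x,y);\,x-y\in S\}}\bigr).$$
Then $(\Phi_\gamma K)_x\simeq R\Gamma_c(x-\gamma;K)$, and there is a distinguished triangle
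\begin{equation}\label{E:tri}
\Phi_{\gamma\setminus\{0\}}K\to\Phi_\gamma K\to K\xrightarrow{+1}.
\end{equation}
We use two basic results.
\begin{itemize}
\item[(S1)] \emph{Propagation} \cite[Proposition 5.2.1]{KS90}. Let $W\subset E$ be open and assume $SS(K)\cap(W\times(-\Int\gamma^\circ))=\emptyset$. Let $\Omega_0\subset\Omega_1$ be $\gamma$-open sets such that $\Omega_1\setminus\Omega_0\subset W$ and $(x+\gamma)\setminus\Omega_0$ is compact for all $x\in\Omega_1$. Then $R\Gamma(\Omega_1;K)\to R\Gamma(\Omega_0;K)$ is an isomorphism.
\item[(S2)] \emph{Cut-off} \cite[Proposition 5.2.3]{KS90}, in the form given in \cite[\S4]{KS03}. If $q_1$ is proper on $\{(x,y);\ x-y\in\gamma,\ y\in\supp K\}$, then $SS(\Phi_{\gamma\setminus\{0\}}K)$ does not meet $E\times\Int\gamma^\circ$.
\end{itemize}

\medskip
\noindent\textbf{Ind-sheaves.} We regard $D^b(\K_X)$ as a full subcategory of the bounded derived category $\DI{X}$ of ind-sheaves, and write $F_S=F\otimes\K_S$. The functors $\Phi_S$ and the triangle (\ref{E:tri}) are defined for ind-sheaves with $Rq_{1!!}$ in place of $Rq_{1!}$. For a sheaf satisfying the properness condition of (S2), the two definitions agree.

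For $F\in\DI{X}$, let $J(F)$ be the functor $\mathrm{Hom}(\cdot,F)$ on the bounded derived category of sheaves with compact support. A \emph{presentation} of $F$ is a small filtrant inductive system $(F_i)$ in $D^b(\K_X)$, with cohomology in a fixed bounded range of degrees, such that $J(F)\simeq\indlim_iJ(F_i)$.
\begin{itemize}
\item[(I1)] Every $F$ has a presentation. If $(F_i)$ presents $F$, then $((F_i)_S)$ presents $F_S$ and $(f^{-1}F_i)$ presents $f^{-1}F$. Moreover $(Rf_!F_i)$ presents $Rf_{!!}F$, provided $f$ is proper on each $\supp F_i$. See \cite[\S3]{KS03} and \cite[Proposition 2.3.2]{KSIW}.
\item[(I2)] If $(F_i)$ presents $F$ and an open set $U\subset T^*X$ meets none of the $SS(F_i)$, then it does not meet $SS(F)$. This is part of the definition of $SS(F)$ \cite[Lemma 4.1 (2b)]{KS03}.
\end{itemize}
The category $\DIp{X}$ is the quotient of $\DI{X}$ by the objects whose microsupport does not contain $p$. An \emph{isomorphism at $p$} is an isomorphism in this quotient. As the microsupport is local, restriction to an open neighborhood $u:X_0\hookrightarrow X$ of $\pi(p)$ induces an equivalence of the quotients, with quasi-inverse $Ru_{!!}$.

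\medskip
\noindent\textbf{Regularity.} Let $V\subset T^*X$ be closed and conic. Following \cite[Definition 4.9]{KS03}, $F$ is \emph{regular along $V$ at $p$} if some object isomorphic to $F$ near $\pi(p)$ has a presentation $(F_i)$ such that
\begin{equation}\label{E:reg}
SS(F_i)\cap U\subset V\quad\text{for all }i,
\end{equation}
where $U$ is a conic open neighborhood of $p$. In that case $F_C$ has such a presentation for every small compact neighborhood $C$ of $\pi(p)$: take $((F_i)_C)$ and shrink $U$. One says that $F$ is regular along $V$ if it is so at every point.

By \cite[Proposition 4.10]{KS03}, $F$ is regular along $V$ at each $p\notin SS(F)$, and the objects regular along a given set form a triangulated subcategory. Applying the second fact to the objects $F_C$ and the set $V\cup(T^*X\setminus U)$ gives its pointwise form. Hence:
\begin{itemize}
\item[(I3)] The objects regular along $V$ at $p$ form a triangulated subcategory, stable under isomorphisms at $p$.
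\end{itemize}

\section{Regularity along involutive manifolds}

We begin with the dual form of the propagation theorem.

\begin{lemma}\label{L:lens}
Let $\gamma\subset E$ be a closed convex proper cone, let $W\subset E$ be open, and let $F\in D^b(\K_E)$ satisfy $SS(F)\cap(W\times\Int\gamma^\circ)=\emptyset$. Then $R\Gamma_c(L;F)\simeq0$ for every $\gamma$-lens $L\subset W$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Write $L=\Omega_1\setminus\Omega_0$. For $x\in\Omega_1$, the closed set $(x+\gamma)\setminus\Omega_0$ lies in $L$, so it is compact. The microsupport of the Verdier dual $DF$ is contained in the antipodal image of $SS(F)$ \cite[Proposition 5.4.14]{KS90}. By (S1), $R\Gamma(\Omega_1;DF)\to R\Gamma(\Omega_0;DF)$ is an isomorphism. It is the transpose of $R\Gamma_c(\Omega_0;F)\to R\Gamma_c(\Omega_1;F)$, whose cone is $R\Gamma_c(L;F)$. Since $\K$ is a field, this cone vanishes.
\end{proof}

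Let now $U$ be a conic open neighborhood of a point $p=(0;\xi_0)$ of $T^*E$. Choose an open neighborhood $W$ of $0$ and a subanalytic closed convex proper cone $\gamma$ with
$$p\in W\times\Int\gamma^\circ\subset U$$
(if $\xi_0=0$, this means $\gamma=\{0\}$). For $\varepsilon>0$ set
$$B=\{x;\ |x|<\varepsilon\},\qquad H=\{x;\ \langle x,\xi_0\rangle>-\varepsilon\}.$$
There is $c>0$ such that
\begin{equation}\label{E:c}
c\,|x-y|\leq\langle x,\xi_0\rangle-\langle y,\xi_0\rangle\quad\text{whenever }x-y\in\gamma.
\end{equation}
Hence $(B-\gamma)\cap H$ lies in a ball of radius $O(\varepsilon)$ centered at $0$. We fix $\varepsilon$ so that $(B-\gamma)\cap H\subset W$, and define
$$\Psi F=\Phi_\gamma(F_H).$$
By (\ref{E:c}), every sheaf supported in $\overline H$ satisfies the properness condition of (S2). If $F$ is a sheaf, $F_H$ and $\Psi F$ are such sheaves.

\begin{lemma}\label{L:convex}
Let $D_0\subset D_1$ be closed convex subsets of $E$ contained in $B-\gamma$. Then
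$$L=H\cap\bigl((D_1-\gamma)\setminus(D_0-\gamma)\bigr)$$
is a $\gamma$-lens contained in $W$, and $R\Gamma_c(D_1\setminus D_0;\Psi F)\simeq R\Gamma_c(L;F)$ for all $F\in D^b(\K_E)$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
For $k=0,1$ let $T_k=\{(x,y);\ x\in D_k,\ x-y\in\gamma\}$. As $\langle\cdot,\xi_0\rangle$ is bounded above on $D_k$, (\ref{E:c}) shows that $q_2$ is proper on $T_k$. So its image $D_k-\gamma$ is closed, and $L$ is the difference of the $\gamma$-open sets $H\setminus(D_k-\gamma)$. Also $L\subset(B-\gamma)\cap H$, which gives the first assertion.

The fibers of $T_k\to D_k-\gamma$ are compact and convex. Hence $Rq_{2!}\K_{T_k}\simeq\K_{D_k-\gamma}$, compatibly with restriction from $T_1$ to $T_0$, and so $Rq_{2!}\K_{T_1\setminus T_0}\simeq\K_{(D_1-\gamma)\setminus(D_0-\gamma)}$. By the projection formula,
\[R\Gamma_c(D_1\setminus D_0;\Psi F)\simeq R\Gamma_c\bigl(E\times E;\K_{T_1\setminus T_0}\otimes q_2^{-1}F_H\bigr)\simeq R\Gamma_c(L;F).\qedhere\]
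\end{proof}

\begin{proposition}\label{P:key}
Let $M$ and $Z$ be linear subspaces of $E$ with $\xi_0\in Z^\perp$. Let $F\in D^b(\K_E)$ satisfy $SS(F)\cap U\subset M\times Z^\perp$, and let $x\in B$. Then:

(i) $R\Gamma_c((x-\gamma)\setminus M;\Psi F)\simeq0$;

(ii) $R\Gamma_c(\,]x,x+v];\Psi F)\simeq0$ for every $v\in Z\setminus\{0\}$ with $x+v\in B$.
\end{proposition}

\begin{proof}[\textbf{Proof}]
(i) Apply Lemma \ref{L:convex} to $D_1=x-\gamma$ and $D_0=D_1\cap M$. Since $(D_1-\gamma)\cap M=D_0$, the lens $L$ does not meet $M$. We conclude by Lemma \ref{L:lens}, applied to the open set $W\setminus M$.

(ii) Apply Lemma \ref{L:convex} to $D_1=[x,x+v]$ and $D_0=\{x\}$. Since $\langle v,\xi_0\rangle=0$, we have $\gamma\cap\R v=\{0\}$. Thus $\gamma'=\gamma+\R_{\geq0}v$ is a closed convex proper cone, and $H$ is $\gamma'$-open. We claim that
$$(D_1-\gamma)\setminus(D_0-\gamma)=(x+v-\gamma')\setminus(x-\gamma').$$
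Indeed, for $y\in E$ the set $\{t\in\R;\ y\in x+tv-\gamma\}$ is an interval. The point $y$ belongs to the left side when this interval meets $[0,1]$ but not $\{0\}$, and to the right side when it meets $]-\infty,1]$ but not $]-\infty,0]$. For an interval these conditions are equivalent.

Therefore $L$ is also a $\gamma'$-lens. Every $\xi\in\Int\gamma'^\circ$ lies in $\Int\gamma^\circ$ and satisfies $\langle v,\xi\rangle>0$, so $\xi\notin Z^\perp$. Hence $SS(F)\cap(W\times\Int\gamma'^\circ)=\emptyset$, and we conclude by Lemma \ref{L:lens}, applied to $\gamma'$.
\end{proof}

Let $j:M\hookrightarrow X$ be a closed embedding and $g:M\to N$ a smooth morphism of manifolds. They define the closed involutive manifold
$$V=\{(x;\xi)\in T^*X;\ x\in M\text{ and }\xi\text{ vanishes on }\ker dg_x\}.$$

\begin{theorem}\label{T:main}
(i) For every $G\in\DI{N}$, the object $Rj_*g^{-1}G$ is regular along $V$.

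(ii) Let $F\in\DI{X}$ and $p\in V$. Then $F$ is regular along $V$ at $p$ if and only if $F\simeq Rj_*g^{-1}G$ in $\DIp{X}$ for some $G\in\DI{N}$.
\end{theorem}

\begin{proof}[\textbf{Proof}]
(i) If $(G_i)$ presents $G$, then $(Rj_*g^{-1}G_i)$ presents $Rj_*g^{-1}G$ by (I1), and $SS(Rj_*g^{-1}G_i)\subset V$ by \cite[Propositions 5.4.4, 5.4.5]{KS90}.

(ii) The condition is sufficient by (i) and (I3). The converse is a local question, since an ind-sheaf on an open subset of $N$ extends to $N$. So we may assume that $X=E$, that $p=(0;\xi_0)$, that $M=Z\oplus N$ for two coordinate subspaces $Z$ and $N$, and that $g$ is the projection. Then $V=M\times Z^\perp$ and $\xi_0\in Z^\perp$. Replacing $F$ by $F_C$ for a small closed ball $C$, we may also assume that $F$ has a presentation $(F_i)$ satisfying (\ref{E:reg}). Define $\gamma$, $B$, $H$ and $\Psi$ from $U$ as above, and set
\begin{equation}\label{E:G}
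G=(\Psi F)|_N.
\end{equation}

We join $F$ to $Rj_*g^{-1}G$ in three steps. The cones that occur are obtained from $F$ by the operations of (I1), so they are presented by the sheaves obtained in the same way from the $F_i$. By (I2), it suffices to check that the microsupports of these sheaves do not meet $B\times\Int\gamma^\circ$.

\smallskip
(a) \emph{$F\simeq\Psi F$ at $p$.} The morphism $F_H\to F$ is an isomorphism near $0$. The cone of $\Psi F\to F_H$ is $\Phi_{\gamma\setminus\{0\}}(F_H)[1]$, and (S2) applies to each $(F_i)_H$.

\smallskip
(b) \emph{$\Psi F\simeq(\Psi F)_M$ at $p$.} The cone of $\Psi F\to(\Psi F)_M$ is $(\Psi F)_{E\setminus M}[1]$. Set $K_i=(\Psi F_i)_{E\setminus M}$. Proposition \ref{P:key} (i) says that the stalks of $\Phi_\gamma K_i$ vanish on $B$. By (\ref{E:tri}) and (S2), $SS(K_i)$ does not meet $B\times\Int\gamma^\circ$.

\smallskip
(c) \emph{$(\Psi F)_M\simeq Rj_*g^{-1}G$ at $p$.} Let $q:M\times\R\to M$ be the projection, and define $h:M\times\R\to E$ by $h(z+y,t)=tz+y$ for $z\in Z$, $y\in N$. For an interval $I\subset[0,1]$ set
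$$P_IF=Rj_*Rq_{!!}\bigl((h^{-1}\Psi F)_{M\times I}\bigr).$$
We have restriction morphisms
$$(\Psi F)_M\simeq P_{\{1\}}F\longleftarrow P_{[0,1]}F\longrightarrow P_{\{0\}}F\simeq Rj_*g^{-1}G,$$
whose cones are $P_IF[1]$ for $I=[0,1[$ and $I=\,]0,1]$. For these $I$, consider the stalk of $P_IF_i$ at $z+y\in M\cap B$. If $z\neq0$, it is the cohomology with compact support of $\Psi F_i$ on a half-open segment with ends $y$ and $z+y$. Both ends lie in $B$, so it vanishes by Proposition \ref{P:key} (ii). If $z=0$, it is the cohomology with compact support of a constant complex on $I$, which vanishes too. Hence $P_IF_i$ is zero on $B$.
\end{proof}

Taking $g=\mathrm{id}$, and then $j=\mathrm{id}$, we recover the two statements of \cite{M}. The first needs only steps (a) and (b), and the second only (a) and (c).

\begin{corollary}
Let $F\in\DI{X}$.

(i) Let $j:M\hookrightarrow X$ be a closed embedding and let $p\in\pi^{-1}(M)$. Then $F$ is regular along $\pi^{-1}(M)$ at $p$ if and only if $F\simeq Rj_*G$ at $p$ for some $G\in\DI{M}$.

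(ii) Let $g:X\to N$ be smooth and let $p\in X\times_NT^*N$. Then $F$ is regular along $X\times_NT^*N$ at $p$ if and only if $F\simeq g^{-1}G$ at $p$ for some $G\in\DI{N}$.
\end{corollary}

\subsection{Application to $\shd$-modules}

For completeness we recall the application made in \cite{M}. It uses only the easy part (i) of Theorem \ref{T:main}, and the argument is that of Martins. The estimate is due to M. Kashiwara, T. Monteiro Fernandes and P. Schapira \cite{KMS}.

Let $X$ be a complex manifold and $\K=\C$. Let $\sho_X^t$ be the ind-sheaf of temperate holomorphic functions, and let $Sol^t(\shm)$ be the complex of solutions of a coherent $\shd_X$-module $\shm$ with values in $\sho_X^t$.

\begin{proposition}
Assume that $\shm$ is regular, in the sense of \cite{KO}, along an involutive vector subbundle $V$ of $T^*X$. Then $Sol^t(\shm)$ is regular along $V$, and for all $F\in D^b_{\R-c}(\C_X)$,
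$$SS\bigl(R\mathcal{H}om_{\shd_X}(\shm,thom(F,\sho_X))\bigr)\subset V\widehat{+}SS(F)^a.$$
\end{proposition}

\begin{proof}[\textbf{Proof}]
Locally $V=X\times_NT^*N$ for a smooth morphism $g:X\to N$, and $\shm$ has a finite resolution by finite direct sums of copies of $\shd_{X\to N}$ \cite[Lemma 3.6]{KMS}. Both assertions are local and stable under distinguished triangles, so we may take $\shm=\shd_{X\to N}$. Then $Sol^t(\shm)\simeq g^{-1}\sho_N^t$ \cite[Lemma 7.4.8]{KS01}. As in Theorem \ref{T:main} (i), this object has a presentation $(K_i)$ with $SS(K_i)\subset V$, which proves the first assertion.

The complex in the estimate is $\alpha_XR\mathcal{I}hom(F,Sol^t(\shm))$, where $\alpha_X$ is the left adjoint of the embedding of sheaves into ind-sheaves. By \cite[Proposition 4.3 (iii) and (4.2)]{KS03}, its microsupport lies in the closure of $\bigcup_i\bigl(SS(K_i)\widehat{+}SS(F)^a\bigr)$, hence in $V\widehat{+}SS(F)^a$.
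\end{proof}

\subsection{Sheaves on the subanalytic site}

The bounded derived category $D^b(\K_{X_{sa}})$ of sheaves on the subanalytic site is identified with a full subcategory of $\DI{X}$. These subcategories contain the $\R$-constructible sheaves and are stable under $\otimes$, $f^{-1}$ and $Rf_{!!}$ \cite[Chapter 7]{KS01}.

\begin{corollary}
In Theorem \ref{T:main} (ii), if $F$ belongs to $D^b(\K_{X_{sa}})$, then $G$ can be chosen in $D^b(\K_{N_{sa}})$.
\end{corollary}

\begin{proof}[\textbf{Proof}]
The sets $C$, $H$ and $\gamma$ are subanalytic. So the restriction to a chart, formula (\ref{E:G}) and the extension from a chart to $N$ involve only the operations just listed.
\end{proof}

\end{document}
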